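\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Plurisuperharmonicity of reciprocal energy]{A short proof of the plurisuperharmonicity of reciprocal energy on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(z)$ be the energy of the harmonic map, in a given homotopy class, from a Riemann surface $\mc{X}_z$ to a manifold $N$ of non-positive Hermitian sectional curvature. Kim, Wan and Zhang proved that $E^{-1}$ is plurisuperharmonic on Teichm\"uller space. We give a short proof. In the coframe defined by a Beltrami coefficient, the harmonic map equation and the first variation formula have coefficients holomorphic in $z$, and it is enough to differentiate each of them once in $\bar z$. The proof also works on surfaces with boundary. From this we deduce that, for complete $N$, the theorem holds for the infimum of the energy, with no assumption of existence, uniqueness or smooth dependence of harmonic maps.
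\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Energies of harmonic maps are a basic source of plurisubharmonic functions on Teichm\"uller space. Tromba \cite{Tromba} obtained such a function from the harmonic maps onto a fixed hyperbolic surface. Toledo \cite{Toledo} extended this to all targets that satisfy the curvature condition of Siu \cite{Siu} and Sampson \cite{Sampson}. Kim, Wan and Zhang \cite{KWZ} then found a stronger property of the energy. The purpose of this paper is to give a simpler proof of their theorem.

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$, let $\mc{T}$ be its Teichm\"uller space, and write $\mc{X}_z$ for the marked Riemann surface $z\in\mc{T}$. Fix a Riemannian manifold $N$ and a smooth map $u_0:\Sigma\to N$. In the setting of \cite{KWZ, Toledo}, the class $[u_0]$ contains a unique harmonic map $u(z):\mc{X}_z\to N$ for each $z$, and these maps form a smooth family. Put
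\begin{align*}
E(z)=\frac12\int_{\mc{X}_z}|du(z)|^2\,dA .
\end{align*}
We exclude constant maps, so that $E>0$.

\begin{thm}[{\cite[Theorem 0.1]{KWZ}}]\label{main}
In this setting, if the Hermitian sectional curvature of $N$ is non-positive, then $E^{-1}$ is plurisuperharmonic on $\mc{T}$.
\end{thm}

The companion statements for $\log E$ and $E$ follow as well.

\begin{cor}[{\cite[Theorem 0.2]{KWZ}, \cite[Theorems 1, 3]{Toledo}}]\label{log}
With the hypotheses of Theorem \ref{main}, both $\log E$ and $E$ are plurisubharmonic. If the Hermitian sectional curvature is strictly negative, they are strictly plurisubharmonic at every $z$ for which $du(z)$ has no zeros.
\end{cor}

There are two earlier ways to compute the Levi form of $E$. Toledo, following Tromba, takes real second derivatives along a family of almost complex structures. He obtains two expressions for the Laplacian of $E$, one of which involves the index form, and combines them by means of the Micallef--Moore formula \cite{MM}. To\v{s}i\'c \cite[Section 3]{Tosic} refines this computation to an identity, expressed through a Hodge decomposition; Theorem \ref{main} can also be deduced from that identity. Kim, Wan and Zhang work instead on the Teichm\"uller curve. They split its cotangent bundle using the hyperbolic metrics of the fibers, expand the four-form $\p\bar\p\la\p u\wedge\bar\p u\ra$ in normal coordinates on $N$, and integrate over the fibers.

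A suitable choice of unknown makes both computations unnecessary. Keep the surface and its coordinate $v$ fixed, and describe the varying complex structure by the $(1,0)$-form $\theta=dv+\mu\,d\bar v$, with $\mu$ holomorphic in a parameter $z$. We take as unknown the coefficient $p$ in $du=p\,\theta+\bar p\,\bar\theta$. The harmonic map equation and the first variation formula then read, for every $z$,
\begin{align}\label{two}
\n_{\bar v}p=\n_v(\mu p),\qquad E_z=-\int\mu_z\la p,p\ra ,
\end{align}
where $\la\cdot,\cdot\ra$ is complex bilinear. \emph{Neither equation contains $\bar\mu$}, so a derivative in $\bar z$ passes through all the coefficients. This derivative and an integration by parts give, at a parameter where $\mu=0$,
\begin{align}\label{formulas}
E_z=\int\la p,\bar q\ra,\qquad E_{z\bar z}=2\int|q|^2-2\int R(\bar p,\bar W,p,W),
\end{align}
with $q=\n_{\bar z}p$ and $W=u_z$. Since $E=\int|p|^2$ there, the Cauchy--Schwarz inequality finishes the proof. No metric on the surface, index form, Bochner-type identity or Hodge theory is needed. Curvature enters once, through its definition as a commutator.

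The formulas themselves are not new. The second equation of \eqref{two} is the classical expression of $dE$ by the Hopf differential; see \cite{DW, Tromba}. The identities \eqref{formulas} are those of \cite[Theorems 0.4, 0.5]{KWZ} in other notation, and the concluding use of Cauchy--Schwarz is taken from that paper. The harmonic map equation is linearized, in real directions, in \cite[Section 3.1]{Tosic}. Our contribution is the direct passage from \eqref{two} to \eqref{formulas}.

Smooth dependence on $z$ is part of the setting above. It is usually obtained from the implicit function theorem \cite{EL}, which requires an invertible Jacobi operator and not just uniqueness. Our computation allows the surface to have a boundary, and this lets us remove the issue for complete targets.

\begin{thm}\label{inf}
Let $N$ be complete, with non-positive Hermitian sectional curvature, and let $u_0:\Sigma\to N$ be any smooth map. Let $E(z)$ be the infimum of the energies of the smooth maps $\mc{X}_z\to N$ in $[u_0]$. Then either $E\equiv0$, or $E$ is positive and continuous and $E^{-1}$ is plurisuperharmonic on $\mc{T}$.
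\end{thm}

Any harmonic map in $[u_0]$ attains this infimum, so the two meanings of $E$ agree when both apply.

Section \ref{sec1} sets up the notation. Section \ref{sec2} contains the whole proof of Theorem \ref{main} and Corollary \ref{log}. Section \ref{sec3}, which is not needed for them, proves Theorem \ref{inf}.

\section{Preliminaries}\label{sec1}

\subsection{Beltrami coefficients}\label{subsec1.1}
Let $S$ be a compact connected Riemann surface, possibly with smooth boundary, and let $v$ be a local holomorphic coordinate. We abbreviate $\int_S f\sqrt{-1}\,dv\wedge d\bar v$ to $\int f$. A smooth tensor $\mu\,d\bar v\otimes\p_v$ with $|\mu|<1$ defines a Riemann surface $S_\mu$ on the same smooth surface. Its $(1,0)$-forms are the multiples of
\begin{align*}
\theta=dv+\mu\,d\bar v .
\end{align*}
A family $\mu(z)$ is called \emph{holomorphic} if it is smooth in $(z,v)$ and holomorphic in $z$.

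We use the standard holomorphic charts of $\mc{T}$; see \cite{EE, IT}. If $S=\mc{X}_o$ and the smooth Beltrami differentials $\nu_1,\dots,\nu_{3g-3}$ represent a basis of $H^1(S,TS)=T_o\mc{T}$, then
\begin{align}\label{chart}
z\longmapsto S_{\mu(z)},\qquad \mu(z)=\sum_\alpha z^\alpha\nu_\alpha,\qquad |z|\text{ small},
\end{align}
is a holomorphic chart centered at $o$. It trivializes the family $\{\mc{X}_z\}$ smoothly near $o$.

\subsection{Harmonic maps and curvature}\label{subsec1.2}
Extend the metric $\la\cdot,\cdot\ra$ and the curvature of $N$ complex multilinearly, and write $|X|^2=\la X,\bar X\ra$. The Levi-Civita connection and its pullbacks are denoted by $\n$. Our signs are
\begin{align*}
R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]},\qquad R(X,Y,Z,W)=-\la R(X,Y)Z,W\ra .
\end{align*}

\begin{defn}[\cite{Sampson, Siu}]
The \emph{Hermitian sectional curvature} of $N$ is \emph{non-positive} if $R(X,Y,\bar X,\bar Y)\leq0$ for all complex tangent vectors $X,Y$ at a common point. It is \emph{strictly negative} if, in addition, equality forces $X\wedge Y=0$.
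\end{defn}

For a smooth map $u:S_\mu\to N$, define $p$ by $du=p\,\theta+\bar p\,\bar\theta$, that is,
\begin{align}\label{def}
u_v=p+\bar\mu\bar p,\qquad u_{\bar v}=\bar p+\mu p .
\end{align}
Thus $(1-|\mu|^2)p=u_v-\bar\mu u_{\bar v}$, and $p\,dv$ is a globally defined form with values in $u^*TN\otimes\mb{C}$. The energy of $u$ is
\begin{align*}
\mc{E}(\mu,u)=\int_S|p|^2\sqrt{-1}\,\theta\wedge\bar\theta=\int e,
\end{align*}
where
\begin{align}\label{density}
e=(1-|\mu|^2)|p|^2=\frac{\la u_v-\bar\mu u_{\bar v},\,u_{\bar v}-\mu u_v\ra}{1-\mu\bar\mu}.
\end{align}
The map is harmonic if it is a critical point of $\mc{E}(\mu,\cdot)$ for variations fixing $\p S$, or equivalently if $d^\n{*du}=0$ on $S_\mu$. Since $d^\n du=0$ for every map, this says that the $(1,0)$-part $p\,\theta=p\,dv+\mu p\,d\bar v$ of $du$ is $d^\n$-closed:
\begin{align}\label{harmonic}
\n_{\bar v}p=\n_v(\mu p).
\end{align}

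\section{Variations of the energy}\label{sec2}

Let $\mu(z)$ be a holomorphic family on $S$, with $z$ in a disk about $0\in\mb{C}$ and $\mu(0)=0$. Let $u(z):S_{\mu(z)}\to N$ be a smooth family of harmonic maps whose restriction to $\p S$ does not depend on $z$. (For Theorem \ref{main} the boundary is empty.) Set
\begin{align*}
E(z)=\mc{E}(\mu(z),u(z)),\qquad W=u_z,\qquad q=\n_{\bar z}p .
\end{align*}
Then $\bar W=u_{\bar z}$ and $\bar q=\n_z\bar p$. The form $q\,dv$ is globally defined, and $W=0$ on $\p S$.

\subsection{The first variation}

\begin{lemma}\label{firstlemma}
For every $z$,
\begin{align}\label{first}
E_z=-\int\mu_z\la p,p\ra .
\end{align}
\end{lemma}

\begin{proof}
The variation of the map contributes nothing, because $u(z)$ is a critical point. Since $\p_z\bar\mu=0$, we have $E_z=\int\mu_z\,\p e/\p\mu$. By \eqref{density} and \eqref{def},
\begin{align}\label{emu}
\frac{\p e}{\p\mu}=-\la p,u_v\ra+\bar\mu\la p,\bar p\ra=-\la p,p\ra ,
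\end{align}
which proves the lemma.
\end{proof}

\subsection{The second variation}

\begin{thm}\label{second}
At $z=0$,
\begin{align*}
E_z=\int\la p,\bar q\ra,\qquad E_{z\bar z}=2\int|q|^2-2\int R(\bar p,\bar W,p,W).
\end{align*}
\end{thm}

\begin{proof}
Apply $\n_z$ to $u_{\bar v}=\bar p+\mu p$ and use $\n_zu_{\bar v}=\n_{\bar v}u_z$. At $z=0$ this gives
\begin{align}\label{A}
-\mu_z\,p=\bar q-\n_{\bar v}W .
\end{align}
The right-hand side of \eqref{harmonic} is $z$ times a smooth section, so it vanishes at $z=0$ together with its $\bar z$-derivative. Hence, at $z=0$,
\begin{align}\label{B}
\n_{\bar v}p=0,\qquad \n_{\bar v}q=[\n_{\bar v},\n_{\bar z}]\,p=R(\bar p,\bar W)p .
\end{align}
Now substitute \eqref{A} into \eqref{first} and into the $\bar z$-derivative of \eqref{first}, and integrate by parts:
\begin{align*}
E_z&=-\int\la\mu_zp,p\ra=\int\la\bar q,p\ra+\int\la W,\n_{\bar v}p\ra,\\
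E_{z\bar z}&=-2\int\la\mu_zp,q\ra=2\int\la\bar q,q\ra+2\int\la W,\n_{\bar v}q\ra .
\end{align*}
Here Stokes' theorem is applied to the one-forms $\la W,p\ra dv$ and $\la W,q\ra dv$, which vanish on $\p S$. Inserting \eqref{B} gives both formulas.
\end{proof}

\subsection{Plurisuperharmonicity}

\begin{cor}\label{key}
If $N$ has non-positive Hermitian sectional curvature and $E(0)>0$, then at $z=0$
\begin{align}\label{ineq}
2|E_z|^2\leq E\,E_{z\bar z},\qquad\text{equivalently}\qquad (E^{-1})_{z\bar z}\leq0 .
\end{align}
\end{cor}

\begin{proof}
Theorem \ref{second} and the Cauchy--Schwarz inequality give
\begin{align*}
2|E_z|^2\leq\int|p|^2\cdot2\int|q|^2\leq E\,E_{z\bar z},
\end{align*}
and $(E^{-1})_{z\bar z}=E^{-3}\left(2|E_z|^2-E\,E_{z\bar z}\right)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{chart}, every tangent vector at a point $o\in\mc{T}$ is tangent to a holomorphic disk $z\mapsto S_{z\nu}$ with $S=\mc{X}_o$. Corollary \ref{key}, with $\mu=z\nu$, says that the Levi form of $E^{-1}$ is non-positive on this vector.
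\end{proof}

\begin{proof}[Proof of Corollary \ref{log}]
At the center of the same disk, \eqref{ineq} gives
\begin{align*}
(\log E)_{z\bar z}=\frac{E_{z\bar z}}{E}-\frac{|E_z|^2}{E^2}\geq\frac{E_{z\bar z}}{2E}\geq0 .
\end{align*}
For strictness we follow \cite[Theorem 3]{Toledo}. Suppose that the curvature is strictly negative, $du(0)$ has no zeros, and $E_{z\bar z}(0)=0$. Theorem \ref{second} gives $q=0$ and $p\wedge W=0$. As $p$ has no zeros, $W=\lambda p$ for a smooth vector field $\lambda\,\p_v$ on $S$. Then \eqref{A} and \eqref{B} give $\nu=\lambda_{\bar v}$. So the tangent vector $[\nu]\in H^1(S,TS)$ is zero.
\end{proof}

\begin{rem}
The constant in \eqref{ineq} can be checked on the square torus $S=\mb{C}/\mb{Z}[\sqrt{-1}]$, with $\mu=z$ and $u=\operatorname{Re}v:S\to\mb{R}/\mb{Z}$. By \eqref{density}, $E^{-1}=2(1-|z|^2)/|1-z|^2$. This is a multiple of the Poisson kernel, so equality holds in \eqref{ineq}.
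\end{rem}

\section{The infimum of the energy in a homotopy class}\label{sec3}

To prove Theorem \ref{inf} we hold the map fixed on a small disk. The resulting Dirichlet problem has a smooth family of solutions, to which Corollary \ref{key} applies. Then we shrink the disk, using the familiar fact that a point of a surface has zero capacity.

Non-positive Hermitian sectional curvature implies non-positive sectional curvature, so the following classical results are available. Part (i) is a consequence of the convexity of energy along geodesic homotopies. Part (ii) is due to Hamilton \cite{Hamilton} for compact targets; for complete targets see \cite[Section IX.8]{SY}.

\begin{thm}[\cite{Hamilton, Hartman, SY}]\label{dirichlet}
Let $N$ be complete with non-positive sectional curvature, and let $S$ be as in Subsection \ref{subsec1.1}.
\begin{enumerate}
\item[(i)] A harmonic map $S\to N$ minimizes the energy in its homotopy class relative to $\p S$.
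\item[(ii)] If $\p S\neq\emptyset$, every smooth map $S\to N$ is homotopic relative to $\p S$ to exactly one harmonic map, and this map is smooth up to the boundary.
\end{enumerate}
\end{thm}

The next lemma is the standard argument of \cite{EL}, in a case where nondegeneracy is automatic.

\begin{lemma}\label{smooth}
In the situation of Theorem \ref{dirichlet}\,{\rm(ii)}, fix a relative homotopy class and a holomorphic family $\mu(z)$. Then the harmonic maps $u(z):S_{\mu(z)}\to N$ in this class form a smooth family.
\end{lemma}

\begin{proof}
Choose conformal metrics depending smoothly on $z$. Fix $z_1$ and let $L$ be the Jacobi operator of $u=u(z_1)$. It is elliptic and formally self-adjoint. For a section $V$ of $u^*TN$ vanishing on $\p S$, the sign of the curvature gives $(LV,V)_{L^2}\geq\|\n V\|^2_{L^2}$. So $LV=0$ forces $V$ to be parallel, hence zero. For each $k\geq0$, it follows that $L$ maps the $C^{k+2,1/2}$ sections vanishing on $\p S$ isomorphically onto the $C^{k,1/2}$ sections.

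Apply the implicit function theorem to the tension field of $\exp_uV$ on $S_{\mu(z)}$, parallel transported back to $u$. Near $z_1$ it gives harmonic maps $\exp_uV(z)$ with $z\mapsto V(z)\in C^{k+2,1/2}$ smooth. By elliptic regularity and uniqueness, these are the maps $u(z)$. Since $z_1$ and $k$ are arbitrary, the family is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf}]
Work in a chart \eqref{chart}, on a ball $B$ where $|\mu|\leq\frac12$. By \eqref{emu} and \eqref{density}, $|\p e/\p\mu|\leq\frac43e$. Hence
\begin{align}\label{lip}
\mc{E}(\mu(z),f)\leq\exp(C|z-z'|)\,\mc{E}(\mu(z'),f),\qquad z,z'\in B,
\end{align}
for every smooth map $f$ from $S=\mc{X}_o$ or from a compact subsurface, with $C$ independent of the map and the subsurface. Taking infima shows that $E$ is continuous and that its zero set is open and closed. As $\mc{T}$ is connected, we may assume $E>0$.

After a homotopy, $u_0$ is constant on a coordinate disk $\{|v|\leq1\}\subset S$. For $0<r<1$ put $S^r=S\setminus\{|v|<r\}$. Let $E_r(z)$ be the least energy, with respect to $\mu(z)$, of a map $S^r\to N$ homotopic to $u_0|_{S^r}$ relative to the boundary. Extending the minimizer by a constant gives a Lipschitz map in $[u_0]$. Such a map is a limit of smooth maps, uniformly and in $W^{1,2}$. Therefore $E_r\geq E>0$.

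Each $E_r^{-1}$ is plurisuperharmonic on $B$. Indeed, let $z_1\in B$, put $\mu_1=\mu(z_1)$, and let $w$ be a holomorphic coordinate on $S_{\mu_1}$. Relative to $S_{\mu_1}$, the structure $S_{\mu(z)}$ has Beltrami coefficient
\begin{align*}
\frac{\mu(z)-\mu_1}{1-\bar\mu_1\mu(z)}\cdot\frac{w_v}{\overline{w_v}},
\end{align*}
which is holomorphic in $z$ and vanishes at $z_1$. By Theorem \ref{dirichlet} and Lemma \ref{smooth}, Corollary \ref{key} applies on $S^r$ along every complex line through $z_1$.

It remains to let $r\to0$. Let $f\in[u_0]$ be smooth, and let $H:S\times[0,1]\to N$ be a smooth homotopy from $u_0$ to $f$. Choose a smooth function $\chi:\mb{R}\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Define $\chi_r$ on $S^r$ to be $\chi(\log|v|/\log r)$ in the coordinate disk and $1$ elsewhere. Its Dirichlet integral is $O(1/|\log r|)$. The map
\begin{align*}
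f_r(x)=H(x,\chi_r(x)),\qquad x\in S^r,
\end{align*}
is homotopic to $u_0$ relative to $\p S^r$, through $H(x,s\chi_r(x))$, $0\leq s\leq1$. It equals $f$ outside $\{|v|<\sqrt r\}$, and $|df_r|\leq C_H(1+|d\chi_r|)$ in a fixed metric on $S$. Thus
\begin{align*}
E_r(z)\leq\mc{E}(\mu(z),f)+O\big(r+1/|\log r|\big).
\end{align*}
Since $f$ is arbitrary and $E_r\geq E$, we get $E_r\to E$ pointwise. By \eqref{lip} the functions $\log E_r$ have a common Lipschitz constant, so the convergence is locally uniform. Hence $E^{-1}$ is a locally uniform limit of plurisuperharmonic functions, and is itself plurisuperharmonic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DW} G. Daskalopoulos, R. Wentworth, {\it Harmonic maps and Teichm\"uller theory}, Handbook of Teichm\"uller theory, Vol. I, European Mathematical Society, 2007; arXiv:math/0604403.

\bibitem{EE} C. J. Earle, J. Eells, {\it A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. {\bf 3} (1969), 19--43.

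\bibitem{EL} J. Eells, L. Lemaire, {\it Deformations of metrics and associated harmonic maps}, Patodi Memorial Volume, Geometry and Analysis, Tata Institute, Bombay, 1980, 33--45.

\bibitem{Hamilton} R. S. Hamilton, {\it Harmonic maps of manifolds with boundary}, Lecture Notes in Mathematics {\bf 471}, Springer, 1975.

\bibitem{Hartman} P. Hartman, {\it On homotopic harmonic maps}, Canad. J. Math. {\bf 19} (1967), 673--687.

\bibitem{IT} Y. Imayoshi, M. Taniguchi, {\it An introduction to Teichm\"uller spaces}, Springer, Tokyo, 1992.

\bibitem{KWZ} I. Kim, X. Wan, G. Zhang, {\it Plurisuperharmonicity of reciprocal energy function on Teichm\"uller space and Weil-Petersson metric}, J. Math. Pures Appl. {\bf 141} (2020), 316--341. Theorem numbers refer to arXiv:1901.05048.

\bibitem{MM} M. Micallef, J. D. Moore, {\it Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. {\bf 127} (1988), 199--227.

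\bibitem{Sampson} J. H. Sampson, {\it Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. {\bf 49} (1986), 125--133.

\bibitem{SY} R. Schoen, S.-T. Yau, {\it Lectures on harmonic maps}, International Press, 1997.

\bibitem{Siu} Y.-T. Siu, {\it The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. {\bf 112} (1980), 73--111.

\bibitem{Toledo} D. Toledo, {\it Hermitian curvature and plurisubharmonicity of energy on Teichm\"uller space}, Geom. Funct. Anal. {\bf 22} (2012), 1015--1032.

\bibitem{Tosic} O. To\v{s}i\'c, {\it Non-strict plurisubharmonicity of energy on Teichm\"uller space}, arXiv:2305.05626.

\bibitem{Tromba} A. J. Tromba, {\it Teichm\"uller theory in Riemannian geometry}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, Basel, 1992.

\end{thebibliography}
\end{document}
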